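\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\opt}{\mbox{\normalfont\scshape opt}}
\newcommand{\optkz}{\opt_{k,z}}
\newcommand{\NO}{{\normalfont\scshape no}}
\newcommand{\dmax}{\Delta_{\max}}
\newcommand{\dmin}{\Delta_{\min}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ball}{ball}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Optimal Ratio for Metric $k$-Center Clustering with Outliers\\ under Sliding Windows and Arbitrary Expirations}
\author{Claude}
\date{Autonomous unpublished manuscript}

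\begin{document}
\maketitle

\begin{abstract}
In the $k$-center problem with outliers we must cover all but $z$ points of a given set with $k$ balls whose common radius is as small as possible. We consider this problem for streams of points from an arbitrary metric space in which every point comes with its own expiration time. This \emph{expiration model} contains the sliding-window model as a special case.

We give a deterministic polynomial-time $(4+\eps)$-approximation algorithm that uses $O((k^3(z+1)/\eps)\log\sigma)$ storage, where $\sigma$ is the spread of the stream. The bound depends neither on the dimension nor on the number of points. By a known lower bound, the constant~$4$ is optimal for algorithms that access the metric through distances between stored points. Previously, the best ratio in the expiration model was about $6k+2$, without outliers, and for general~$k$ the ratio $4+\eps$ was known only for sliding windows without outliers.

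For ratio $6+\eps$ we reduce the factor $k^3$ to~$k^2$, and in the sliding-window model to~$k$. For fixed $\eps$ the last bound is tight up to the word size: every constant-factor approximation needs $\Omega(k(z+1)\log\sigma)$ bits, even on the real line and even with randomization.
\end{abstract}

%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------
Given a set $P$ of points in a metric space $X$, the $k$-center problem asks for $k$ balls of the smallest possible common radius that cover~$P$. A few stray points can dominate this objective, so it is natural to let $z$ points stay uncovered. We write $\optkz(P)$ for the optimal radius in this \emph{$k$-center problem with outliers}, where the centers may be any points of~$X$.

We are interested in streams whose points are relevant for a limited time only. In the \emph{expiration model}~\cite{Blank} each point $p$ announces an expiration time $e(p)$ when it arrives. The point is \emph{alive} from its arrival up to, but not including, time $e(p)$. We denote the set of points alive at time $t$ by~$P(t)$. If every point lives for the same duration~$W$, we get the \emph{sliding-window model}. A $c$-approximation algorithm keeps a small sketch from which it can report, at any time~$t$, at most $k$ balls of a common radius at most $c\cdot\optkz(P(t))$ that cover all but at most $z$ points of~$P(t)$.

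As usual in this area, the algorithm is given bounds $\dmin$ and $\dmax$ on the smallest non-zero distance and the largest distance in the stream, and $\sigma:=\dmax/\dmin\geq 2$ is called the \emph{spread}. Storage is counted in words, where a word holds a point, a time, or a pointer. \emph{Inside asymptotic bounds we write $z$ for $z+1$}, so that the bounds also apply without outliers.

\paragraph*{Previous work}
For insertion-only streams, McCutchen and Khuller~\cite{MK} gave a $(4+\eps)$-approximation with outliers in general metric spaces, using $O(kz/\eps)$ storage.

De~Berg, Monemizadeh and Zhong~\cite{BMZ} were the first to handle outliers in sliding windows. For spaces of doubling dimension~$d$ they obtained a $(1+\eps)$-approximate sketch of size $O((kz/\eps^d)\log\sigma)$, and they proved a lower bound of $\Omega((kz/\eps)\log\sigma)$ for a broad class of deterministic algorithms. They asked whether the exponential dependence on $d$ can be avoided, and whether randomization helps. De~Berg, Biabani and Monemizadeh~\cite{BBM} showed that, for the same class of algorithms, the factor $1/\eps^d$ is necessary for ratio $1+\eps$. This leaves the question of which ratio is possible without any assumption on the dimension. Pellizzoni, Pietracaprina and Pucci~\cite{PPP} showed that some constant is. When at most $z$ points may stay uncovered, their storage bound is $O((k+z)z\log N\log\sigma)$, where $N$ is the number of points in the window.

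Without outliers, the optimal ratio for sliding windows in general metric spaces was determined only recently. Cohen-Addad, Schwiegelshohn and Sohler~\cite{CSS} achieved ratio $6+\eps$, and showed that any ratio below~$4$ requires $\Omega(N^{1/3})$ stored points already for $k=2$. Giliberti, Hajiaghayi and Monemizadeh~\cite{GHM} achieved ratio $4+\eps$ with $O((k^2/\eps)\log\sigma)$ storage, and showed that ratio~$4$ requires $\Omega(\sqrt{kN})$ stored points.

Much less is known for arbitrary expiration times, even without outliers. Blank~\etal~\cite{Blank}, who introduced the model, obtained ratio $(6k+2)(1+\eps)$ with $O((k^2/\eps)\log\sigma)$ storage, and ratio $4+\eps$ for $k=1$. Moretti~\etal~\cite{Moretti} obtained ratio $2+\eps$ by storing all alive points, and ratio $6+\eps$ with storage that is small when the expiration order is close to the arrival order. To our knowledge, no ratio independent of $k$ was known with storage independent of the number of points. Table~\ref{tab:results} summarizes the situation.

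\begin{table}[t]
\centering\small
\begin{tabular}{c|ccccc}
model & metric space & approx. & storage & outliers & ref.\\ \hline
sliding window & doubling dim.~$d$ & $1+\eps$ & $(kz/\eps^d)\log\sigma$ & yes & \cite{BMZ}\\
 & general & $6+\eps$ & $(k/\eps)\log\sigma$ & no & \cite{CSS}\\
 & general & $4+\eps$ & $(k^2/\eps)\log\sigma$ & no & \cite{GHM}\\
 & general & $O(1)$ & $(k+z)z\log N\log\sigma$ & yes & \cite{PPP}\\
 & general & $6+\eps$ & $(kz/\eps)\log\sigma$ & yes & here\\ \hline
expiration & general & $(6k+2)(1+\eps)$ & $(k^2/\eps)\log\sigma$ & no & \cite{Blank}\\
 & general & $6+\eps$ & $(k^2z/\eps)\log\sigma$ & yes & here\\
 & general & $4+\eps$ & $(k^3z/\eps)\log\sigma$ & yes & here
\end{tabular}
\caption{Sketches for $k$-center clustering of expiring points, with constant factors in the storage omitted. Every result for the expiration model also holds for sliding windows.}
\label{tab:results}
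\end{table}

\paragraph*{Our contribution}
We show that outliers and arbitrary expiration times cost nothing in the approximation ratio, even when they occur together. Our main result, Theorem~\ref{th:main}, is a deterministic $(4+\eps)$-approximation for the $k$-center problem with $z$ outliers in the expiration model. It works in every metric space, uses $O((k^3z/\eps)\log\sigma)$ storage, and runs in polynomial time. It exceeds neither the number of centers nor the number of outliers, and its centers are alive points. The lower bound of~\cite{GHM} extends to every~$z$ (Corollary~\ref{co:ratio}). Hence, for all $k\geq2$ and $z\geq0$ and in both models, $4$ is the threshold ratio for distance-oracle algorithms whose storage is independent of the number of points.

We also give two smaller sketches with ratio $6+\eps$ (Theorem~\ref{th:small}). For $z=0$, the first has the same storage bound as the algorithm of Blank~\etal, with a constant ratio instead of one that is linear in~$k$. The second is for sliding windows, and has the storage bound of~\cite{BMZ} with $1/\eps$ in place of $1/\eps^d$. Finally, we show that every constant ratio requires $\Omega(kz\log\sigma)$ bits, also for randomized algorithms (Theorem~\ref{th:bits}). So all three sketches have the optimal dependence on $z$ and~$\sigma$, up to the word size. We do not know whether the factors $k^3$ and $k^2$ are needed.

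We build on several known ideas. Combining greedy scans in arrival order with one greedy scan in reverse order, and merging the stretches of time on which the reverse scan picks no point, is the technique of Giliberti~\etal~\cite{GHM}. Peeling off layers to handle outliers goes back to Agarwal, Har-Peled and Yu~\cite{AHY}. We finish a solution with a variant of the greedy algorithm of Charikar~\etal~\cite{CKMN} that also appears in~\cite{MK}. The smaller sketches use the attraction points of~\cite{CSS} and, like~\cite{Blank}, discard points that are close to a longer-lived point. The main new ingredient is a recursive structure that accepts points in any order of expiration and is kept at polynomial size by a single global scan. This structure is also the key to outliers. Peeling passes points from layer to layer out of order, so we need arbitrary expiration times even when the input is a sliding window.

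%------------------------------------------------------------------
\section{The algorithm}
%------------------------------------------------------------------
We treat different stream items as different points, even if their distance is zero. Times are non-negative, and different points may have the same arrival time or expiration time. We access the metric only by computing distances between stored points, and we set $\dist(p,\emptyset):=\infty$.

Most of the work is done for a fixed guess $\rho\geq0$ of the optimal radius. A set is \emph{separated} if any two of its points are at distance more than~$2\rho$. A set $A$ \emph{$\delta$-covers} a set $Q$ if $\dist(q,A)\leq\delta$ for all $q\in Q$. Note that a maximal separated subset of $Q$ always $2\rho$-covers~$Q$. Our basic building block is the following.

\begin{definition}
A \emph{$\lambda$-cover sketch} accepts points one at a time, in any order of expiration, and stores some of them. A point that has been dropped is never stored again. Let $Q$ be the set of points inserted so far, and let $Q_t:=\{p\in Q: e(p)>t\}$. Given a time $t$, the sketch returns a separated set $I\subseteq Q_t$ of stored points such that $|I|>k$ or $I$ $\lambda\rho$-covers~$Q_t$.
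\end{definition}

The heart of the paper is a $4$-cover sketch of size $O(k^3)$. Its idea is as follows. We cut the time axis into intervals, and for each interval we keep centers that live until its end. The trouble is that a new point may expire in the middle of an interval. The centers of that interval stand for points that we have forgotten, so we cannot simply move them. We therefore keep them, and start a recursive instance inside the interval for the points at distance more than $4\rho$ from them. Every level of the recursion adds a center, so $k$ levels suffice. But if each instance is compressed separately, each may keep $\Theta(k)$ intervals, which gives only an exponential bound.

What saves us is the gap between $4\rho$ and $2\rho$. Any point within distance $2\rho$ of a point of a recursive instance is still more than $2\rho$ away from all centers fixed above that instance. Hence it can be used as a center there, \emph{no matter where in the structure it is stored}. This allows one greedy scan over all stored points to compress all instances at once.

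%------------------------------------------------------------------
\subsection{A sketch for the decision problem without outliers}
\label{se:tree}
%------------------------------------------------------------------
The sketch consists of a timestamp $\tau$, a \emph{witness set} $Y$, and a rooted tree. Each node $v$ stores a non-empty interval $J_v=(\ell_v,r_v]$, a set $C_v\subseteq Q$ of \emph{centers}, and a set $A_v\subseteq Q$ of \emph{anchors}. The root has interval $(\tau,\infty]$ and has no centers or anchors. Let $B(v)$ be the union of the sets $C_u$ over all nodes $u$ on the path from the root to $v$, including~$v$. For a node $v$ and a child $w$ of $v$ define
\begin{align*}
Q(v) &:= \{p\in Q : e(p)\in J_v \text{ and } \dist(p,B(v))>4\rho\},\\
Q^+(w) &:= \{p\in Q(v) : e(p)>\ell_w\}.
\end{align*}
These two sets are used only in the analysis. The set $Q(v)$ is the input of the recursive instance at~$v$. Observe that $Q^+(w)$ is defined in terms of the parent of $w$, and that it may contain points expiring after~$r_w$. The sketch satisfies five invariants.

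\begin{description}
\item[(Inv-1)] Either $\tau=0$ and $Y=\emptyset$, or $Y\subseteq Q$ is a separated set of $k+1$ points that all have expiration time at least~$\tau$.
\item[(Inv-2)] For every node $v$, the intervals of its children partition an initial segment $(\ell_v,x_v]$ of $J_v$, where $x_v=\ell_v$ if $v$ has no children. Every $p\in Q(v)$ has $e(p)\leq x_v$.
\item[(Inv-3)] For every node $w$ with parent $v$, the set $C_w$ is non-empty and separated. Every $c\in C_w$ has $e(c)\geq r_w$ and $\dist(c,B(v))>2\rho$.
\item[(Inv-4)] For every node $w$ with $\ell_w>\tau$, the set $A_w$ is a non-empty separated subset of $Q^+(w)$ that $2\rho$-covers $Q^+(w)$. If $\ell_w=\tau$ then $A_w=\emptyset$.
\item[(Inv-5)] The tree has depth at most $k$ and at most $3k(k+1)+2$ nodes. Every node has at most $k$ centers and at most $k$ anchors.
\end{description}

By (Inv-2) and (Inv-3), each set $B(v)$ is separated, its points have expiration time at least~$r_v$, and its size is at least the depth of~$v$. Initially $\tau=0$ and $Y=\emptyset$, and the tree is a single root, so the invariants hold. Algorithm~\ref{alg:query} answers a query.

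\begin{algorithm}[ht]
\caption{\textsc{FindCover}$(t)$}\label{alg:query}
\begin{enumerate}
\item If $t<\tau$, return $Y$.
\item Otherwise, the nodes $u$ with $\ell_u\leq t<r_u$ form a path that starts at the root. Let $v$ be the last node of this path.
\item Extend $B(v)$ greedily to a maximal separated subset $I$ of the points that are stored in the tree and expire after time~$t$. Return $I$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{le:query}
If the invariants hold, then \textsc{FindCover}$(t)$ returns a separated subset of $Q_t$ that has more than $k$ points or $4\rho$-covers $Q_t$.
\end{lemma}
\begin{proof}
For $t<\tau$ this is (Inv-1), so let $t\geq\tau$. The set $B(v)$ is separated and its points have expiration time at least $r_v>t$. Thus $I$ is well defined, and it is a separated subset of~$Q_t$.

Let $p\in Q_t$. If $\dist(p,B(v))\leq4\rho$ we are done, so assume otherwise. Let $u$ be the last node on the path with $e(p)\leq r_u$; it exists because the root qualifies. Since $\ell_u\leq t<e(p)$ and $B(u)\subseteq B(v)$, we have $p\in Q(u)$. By (Inv-2), some child $w$ of $u$ has $\ell_w<e(p)\leq r_w$. If $\ell_w\leq t$, then $w$ lies on the path, contradicting the choice of~$u$. Hence $\ell_w>t\geq\tau$. As $p\in Q^+(w)$, (Inv-4) gives an anchor $a\in A_w$ with $\dist(p,a)\leq2\rho$ and $e(a)>\ell_w>t$. The maximality of $I$ implies $\dist(a,I)\leq2\rho$, and so $\dist(p,I)\leq4\rho$.
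\end{proof}

\paragraph*{Handling departures}
Nothing needs to be done when a point expires. The invariants do not refer to the current time, and \textsc{FindCover} never returns an expired point.

\paragraph*{Handling arrivals}
A new point $p$ with $e(p)\leq\tau$ belongs to no set $Q(v)$, so we drop it and the invariants remain true. All other points are handled by Algorithm~\ref{alg:insert}. When this algorithm has finished, the points that occur neither in the tree nor in $Y$ are dropped.

\begin{algorithm}[ht]
\caption{\textsc{Insert}$(p)$, for a point $p$ with $e(p)>\tau$}\label{alg:insert}
\begin{enumerate}
\item\label{st:descend} \emph{Descend.} Visit the root, where visiting a node $v$ means the following.
  \begin{enumerate}
  \item For each child $w$ of $v$ with $\tau<\ell_w<e(p)$ and $\dist(p,A_w)>2\rho$, add $p$ to $A_w$.
  \item If $e(p)>x_v$, give $v$ a new child $w$ with $J_w:=(x_v,e(p)]$ and $C_w:=\{p\}$. Set $A_w:=\{p\}$ if $\ell_w>\tau$, and $A_w:=\emptyset$ if $\ell_w=\tau$.
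  \item Otherwise let $w$ be the child with $e(p)\in J_w$, and visit $w$ if $\dist(p,C_w)>4\rho$.
  \end{enumerate}
\item\label{st:scan} \emph{Scan.} Set $R:=\emptyset$. Go through all points stored in the tree by non-increasing expiration time, and add a point to $R$ if its distance to the current set $R$ exceeds $2\rho$.
\item\label{st:raise} \emph{Raise the timestamp.} Call a set of $k+1$ points a \emph{candidate} if it is contained in $R$, in some set $A_v$, or in some set $B(v)$. If there is a candidate, do the following.
  \begin{enumerate}
  \item Let $Y$ be a candidate whose smallest expiration time is largest. Let $\tau$ be this time.
  \item Delete all nodes $v$ with $r_v\leq\tau$. For each remaining node $v$ with $\ell_v\leq\tau$, set $\ell_v:=\tau$ and $A_v:=\emptyset$.
  \item Remove from $R$ all points with expiration time at most $\tau$.
  \end{enumerate}
\item\label{st:merge} \emph{Merge.} Call a node $v$ \emph{pinned} if $\ell_v=\tau$ or $J_v$ contains the expiration time of a point of~$R$. Call it \emph{free} otherwise. For each pinned node $v$ and each maximal sequence $w_1,\ldots,w_m$ of consecutive free children of $v$, with $m\geq1$ and ordered by time, replace these children and their subtrees by a single leaf $w$ with
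\[
J_w:=(\ell_{w_1},r_{w_m}],\qquad A_w:=A_{w_1},
\]
\[
C_w:=\{c\in R: e(c)>r_w \text{ and } \dist(c,A_w)\leq2\rho\}.
\]
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{le:insert}
\textsc{Insert} preserves the invariants (Inv-1)--(Inv-5).
\end{lemma}
\begin{proof}
We show that (Inv-1)--(Inv-4) hold after every step, and that (Inv-5) holds at the end.

\medskip\noindent\emph{Step~\ref{st:descend}.}
The point $p$ belongs to $Q(v)$ for the root~$v$. For a child $w$ of any node $v$, we have $p\in Q(w)$ if and only if $p\in Q(v)$, $e(p)\in J_w$ and $\dist(p,C_w)>4\rho$. So among the existing nodes we visit exactly those whose set $Q(v)$ gains~$p$. Part~(a) restores (Inv-4) for the existing children of these nodes, and part~(b) restores (Inv-2) for the nodes themselves.

Suppose part~(b) creates a child $w$ of~$v$. By (Inv-2), all earlier points of $Q(v)$ have expiration time at most $\ell_w$, so $Q^+(w)=\{p\}$. This gives (Inv-4) for~$w$. Since $p\in C_w$, it also gives $Q(w)=\emptyset$, which is (Inv-2) for the leaf~$w$. Finally, (Inv-3) holds for $w$ because $e(p)=r_w$ and $\dist(p,B(v))>4\rho$.

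\medskip\noindent\emph{Step~\ref{st:scan}.}
The tree does not change. The set $R$ is separated, and the order of the scan guarantees the following:
\begin{equation}\label{eq:dom}
\text{each point $a$ in the tree has some $c\in R$ with $\dist(a,c)\leq2\rho$ and $e(c)\geq e(a)$.}
\end{equation}

\medskip\noindent\emph{Step~\ref{st:raise}.}
Every candidate is separated, so (Inv-1) holds. The centers and anchors of a node $v$ expire after~$\ell_v$, so all points in the tree expire after the old timestamp. Thus $\tau$ can only increase. Part~(b) intersects every interval with $(\tau,\infty]$ and deletes the nodes whose interval becomes empty. For a surviving node $v$ it leaves $B(v)$ and $r_v$ unchanged, and it removes from $Q(v)$ exactly the points with expiration time at most~$\tau$. Hence (Inv-2) and (Inv-3) remain true. If $\ell_w>\tau$, then neither $A_w$ nor $Q^+(w)$ changes, so (Inv-4) remains true as well. All points that are still in the tree expire after the new timestamp, so part~(c) preserves~\eqref{eq:dom}.

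At this moment the sets $R$, $A_v$ and $B(v)$ contain only points that expire after~$\tau$. By the choice of $\tau$, or because there was no candidate, we have
\begin{equation}\label{eq:size}
|R|\leq k,\qquad\text{and}\qquad |A_v|\leq k \text{ and } |B(v)|\leq k \text{ for all nodes $v$}.
\end{equation}
In particular, the depth of the tree is at most~$k$.

\medskip\noindent\emph{Step~\ref{st:merge}.}
The root is pinned, and so is the parent of every other pinned node. Hence all pinned nodes survive, and their sets $B(\cdot)$, $Q(\cdot)$ and $Q^+(\cdot)$ do not change. The segment covered by the children of a pinned node does not change either. So it suffices to consider a new leaf $w$, with parent~$v$.

Since $w_1$ is free, we have $\ell_w=\ell_{w_1}>\tau$. Moreover $Q^+(w)=Q^+(w_1)$, so $w$ inherits (Inv-4) from~$w_1$. Now take any $a\in A_w$, and let $c\in R$ be as in~\eqref{eq:dom}. Then $e(c)\geq e(a)>\ell_w$. Because $w_1,\ldots,w_m$ are free we have $e(c)\notin J_w$, so $e(c)>r_w$ and $c\in C_w$. Therefore $C_w$ is non-empty and $2\rho$-covers $A_w$. By (Inv-4) it $4\rho$-covers $Q^+(w)$. Since $Q(w)\subseteq Q^+(w)$, we get $Q(w)=\emptyset$, which is (Inv-2) for~$w$.

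For (Inv-3), note that $C_w$ is separated because $C_w\subseteq R$, and that its points expire after~$r_w$. Each $c\in C_w$ is within distance $2\rho$ of some $a\in A_w\subseteq Q(v)$, so
\[
\dist(c,B(v)) \;\geq\; \dist(a,B(v))-2\rho \;>\; 4\rho-2\rho \;=\; 2\rho .
\]

\medskip\noindent\emph{Invariant (Inv-5).}
Step~\ref{st:merge} does not increase the depth, and the bounds on the numbers of centers and anchors follow from~\eqref{eq:size}. The nodes at any fixed depth have disjoint intervals, so at most $|R|+1\leq k+1$ of them are pinned. Including the root, there are thus $h\leq k(k+1)+1$ pinned nodes. After the merge every free node is a child of a pinned node, and a node with $j$ pinned children has at most $j+1$ free children. Hence there are at most $(h-1)+h$ free nodes, and at most $3h-1\leq 3k(k+1)+2$ nodes in total.
\end{proof}

Lemmas~\ref{le:query} and~\ref{le:insert} together give the following.

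\begin{corollary}\label{co:tree}
There is a deterministic $4$-cover sketch that uses $O(k^3)$ storage.
\end{corollary}

%------------------------------------------------------------------
\subsection{A sketch for the decision problem with outliers}
\label{se:outliers}
%------------------------------------------------------------------
Let $\lambda\geq4$. We chain $z+1$ copies $\Gamma_0,\ldots,\Gamma_z$ of a $\lambda$-cover sketch, which we call \emph{layers}. Each point of the stream is inserted into~$\Gamma_0$. When a layer $\Gamma_j$ with $j<z$ drops a point, either on its insertion or later, we insert that point into $\Gamma_{j+1}$. The points dropped by $\Gamma_z$ are discarded. Apart from the new arrival, every point that waits to enter a layer was stored before, so the waiting points do not affect the asymptotic storage.

At time $t$, let $S$ be the set of alive points that are stored in some layer, and let $I_j$ be the set that $\Gamma_j$ returns for time~$t$. No point is stored in two layers, and every point of $P(t)\setminus S$ has been inserted into every layer. So we have the following property.

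\begin{description}
\item[(Layers)] The sets $I_0,\ldots,I_z$ are pairwise disjoint separated subsets of $S\subseteq P(t)$. Each $I_j$ with $|I_j|\leq k$ $\lambda\rho$-covers $P(t)\setminus S$.
\end{description}

One of the sets $I_j$ contains no outlier of an optimal solution. Algorithm~\ref{alg:try} tries to complete each of them in turn.

\begin{algorithm}[ht]
\caption{\textsc{CompleteCover}$(S,I_0,\ldots,I_z)$}\label{alg:try}
\begin{enumerate}
\item For each $j$ with $|I_j|\leq k$, do the following.
  \begin{enumerate}
  \item Set $C:=I_j$ and $U:=\{p\in S:\dist(p,I_j)>4\rho\}$.
  \item While $|C|<k$ and $U\neq\emptyset$: pick a point $c\in U$ that maximizes $|U\cap\ball(c,2\rho)|$, add $c$ to $C$, and set $U:=U\setminus\ball(c,4\rho)$.
  \item If $|U|\leq z$, report the balls of radius $\lambda\rho$ around the points of $C$, and stop.
  \end{enumerate}
\item Report \NO.
\end{enumerate}
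\end{algorithm}

\begin{lemma}\label{le:outliers}
Suppose that (Layers) holds. If \textsc{CompleteCover} reports balls, then there are at most $k$ of them, they are centered at points of $P(t)$, and they cover all but at most $z$ points of $P(t)$. If it reports \NO, then $\optkz(P(t))>\rho$.
\end{lemma}
\begin{proof}
The reported balls cover $P(t)\setminus S$ because $I_j\subseteq C$, and they cover $S\setminus U$ because $\lambda\geq4$. This proves the first claim.

Now assume $\optkz(P(t))\leq\rho$. Then $P(t)$ can be partitioned into a set $Z$ of at most $z$ points and $k$ possibly empty clusters of diameter at most~$2\rho$. As the $z+1$ sets $I_j$ are disjoint, one of them avoids~$Z$. Fix this~$j$. The points of $I_j$ lie in distinct clusters, so $|I_j|\leq k$. We claim that the following holds throughout the while-loop for~$j$:
\begin{quote}
there are $k-|C|$ clusters that together contain all but at most $z$ points of $U$.
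\end{quote}
Initially we can take the clusters that do not meet $I_j$, since the other clusters are $2\rho$-covered by $I_j$ and hence disjoint from~$U$. Consider an iteration, and let $O_1,\ldots,O_m$ be the intersections of the chosen clusters with~$U$, where $m=k-|C|\geq1$. Let $c$ be the point that is picked and let $D:=U\cap\ball(c,2\rho)$. There are two cases.
\begin{itemize}
\item The set $D$ meets some $O_i$. Then $O_i\subseteq\ball(c,4\rho)$, so the other $m-1$ clusters miss at most $z$ points of the new set~$U$.
\item The set $D$ meets no $O_i$. Any point $o\in O_m$ has $O_m\subseteq U\cap\ball(o,2\rho)$, so the choice of $c$ gives $|O_m|\leq|D|$. All points of $D$ are removed from~$U$, so the first $m-1$ clusters miss at most $z-|D|+|O_m|\leq z$ points of the new set~$U$.
\end{itemize}
This proves the claim. The loop ends with $|C|=k$ or $U=\emptyset$, and in both cases $|U|\leq z$. So the algorithm does not report \NO.
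\end{proof}

%------------------------------------------------------------------
\subsection{A sketch for the optimization problem}
\label{se:opt}
%------------------------------------------------------------------
Let $0<\eps\leq1$. We maintain the sketch of Section~\ref{se:outliers} for $\rho=0$ and for each guess
\[
\rho_i:=(1+\eps/\lambda)^i\cdot\dmin/2,\qquad 0\leq i\leq\lceil\log_{1+\eps/\lambda}(2\sigma)\rceil .
\]
To answer a query, we run \textsc{CompleteCover} for the guesses in increasing order and report the first answer other than \NO.

\begin{theorem}\label{th:main}
Let $k\geq1$, $z\geq0$ and $0<\eps\leq1$. There is a deterministic algorithm for streams of points from any metric space, with arbitrary expiration times, that uses $O((k^3z/\eps)\log\sigma)$ storage and has the following guarantee. At any time $t$ it can report at most $k$ balls, centered at points of $P(t)$ and of a common radius at most $(4+\eps)\cdot\optkz(P(t))$, that cover all but at most $z$ points of~$P(t)$. The same sketch gives this guarantee for any $1\leq k'\leq k$ and $0\leq z'\leq z$ chosen at query time.
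\end{theorem}
\begin{proof}
We use the layers from Corollary~\ref{co:tree}, so $\lambda=4$. There are $O((1/\eps)\log\sigma)$ guesses with $z+1$ layers each, which gives the storage bound.

Write $\opt:=\optkz(P(t))$, and note that $\opt\leq\dmax$. If $\opt<\dmin/2$, then the points in each optimal cluster coincide, so $\opt=0$. Hence there is always a guess $\rho^*$ with $\opt\leq\rho^*\leq(1+\eps/\lambda)\opt$. By Lemma~\ref{le:outliers} the answer for $\rho^*$ is not \NO. So we report a valid solution of radius at most $\lambda\rho^*\leq(\lambda+\eps)\opt$.

For the last statement, observe that $S$ and $I_0,\ldots,I_{z'}$ satisfy (Layers) for the parameters $k'$ and~$z'$. We can therefore run \textsc{CompleteCover} with these parameters.
\end{proof}

%------------------------------------------------------------------
\subsection{Smaller sketches with ratio $6+\eps$}
\label{se:small}
%------------------------------------------------------------------
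For $\lambda=6$ we can replace the tree by something simpler. Following~\cite{CSS}, a \emph{table} is a set of anchors, each of which has a \emph{representative}. To insert a point $p$ into a table, we look for an anchor within distance $2\rho$ of~$p$. If we find one, then $p$ replaces the representative of that anchor if $p$ expires later. If we find none, then $p$ becomes an anchor and its own representative. The anchors of a table are separated, and
\begin{equation}\label{eq:table}
\text{each inserted point is within distance $4\rho$ of a representative that expires no earlier.}
\end{equation}

\begin{lemma}\label{le:six}
There is a deterministic $6$-cover sketch that uses $O(k^2)$ storage.
\end{lemma}
\begin{proof}
We keep $\tau$ and $Y$ as in (Inv-1). To \emph{offer} a separated set of $k+1$ points means the following: if its smallest expiration time exceeds $\tau$, then this time becomes $\tau$ and the set becomes~$Y$. We also keep a separated sequence of \emph{pivots} $c_1,\ldots,c_m$ with $e(c_1)\geq\cdots\geq e(c_m)$, \emph{closed} tables $F_1,\ldots,F_m$, and \emph{open} tables $T_0,\ldots,T_m$. Initially $m=0$ and $T_0$ is empty.

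To insert $p$, let $i$ be the number of pivots with expiration time at least $e(p)$. We drop $p$ if $e(p)\leq\tau$ or $\dist(p,\{c_1,\ldots,c_i\})\leq2\rho$. Otherwise we insert $p$ into~$T_i$. If $T_i$ now has $k+1$ anchors, we proceed as follows.
\begin{enumerate}
\item Offer the anchors of $T_i$. Delete $c_j$, $F_j$ and $T_j$ for all $j>i$.
\item Set $m:=i+1$ and $F_{i+1}:=T_i$. Let $c_{i+1}$ be a representative in $F_{i+1}$ that expires last. Let $T_i$ and $T_{i+1}$ be new empty tables.
\item If $m=k+1$, offer the set of pivots.
\end{enumerate}
Whenever one of the pivots $c_1,\ldots,c_{i+1}$ is created or deleted, $T_i$ is deleted or starts afresh. Hence every point that has been inserted into the current table $T_i$ is at distance more than $2\rho$ from $c_1,\ldots,c_i$, expires no later than these pivots, and expires after $c_{i+1}$ if that pivot exists. It follows that the pivots stay separated and sorted. If $m=k+1$ then $\tau\geq e(c_{k+1})$, so $T_{k+1}$ receives no points. Thus $m\leq k+1$ at all times, and the storage is $O(k^2)$.

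We claim that every $p\in Q$ with $e(p)>\tau$ is within distance $4\rho$ of a stored point that expires no earlier. By~\eqref{eq:table}, this holds as long as we keep the table into which $p$ was inserted, or the pivot because of which it was dropped. If this table or pivot is deleted in the first step above, then it has an index $j>i$, and $e(p)\leq e(c_j)\leq e(c_{i+1})$. But all anchors of $T_i$ expire after $c_{i+1}$, so $\tau>e(p)$ once they have been offered. This proves the claim.

For a query time $t<\tau$ we return~$Y$. Otherwise we return a maximal separated subset of the stored points that expire after~$t$. By the claim, it $6\rho$-covers~$Q_t$.
\end{proof}

\begin{theorem}\label{th:small}
In every metric space, a $(6+\eps)$-approximation for the $k$-center problem with $z$ outliers, with centers from $P(t)$, can be maintained deterministically using
\begin{enumerate}
\item[(i)] $O((k^2z/\eps)\log\sigma)$ storage in the expiration model, and
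\item[(ii)] $O((kz/\eps)\log\sigma)$ storage in the sliding-window model.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~(i) is the proof of Theorem~\ref{th:main} with $\lambda=6$ and the layers from Lemma~\ref{le:six}.

For part~(ii), fix a guess $\rho$. We cut the stream into consecutive blocks, and each block has tables $T_0,\ldots,T_z$. A new point is inserted into table $T_0$ of the current block. A point that is not, or is no longer, an anchor or a representative in $T_j$ moves on to $T_{j+1}$, or is discarded if $j=z$. Each arrival creates at most one anchor. When the current block has $(k+1)(z+1)$ anchors in total, we close it, delete the previously closed block, and start a new block. So we store $O(kz)$ points.

Consider a query at time~$t$. Suppose that there is a closed block and that all its anchors are alive. Any $k$ balls of radius $\rho$ cover at most $k$ anchors of each of its tables, and so they miss at least $z+1$ of its anchors. Hence $\optkz(P(t))>\rho$, and we report \NO.

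Otherwise all points of deleted blocks have expired, because points expire in the order of their arrival. Let $S$ be the set of stored alive points. Let $I_j$ be a maximal separated subset of the alive representatives in the at most two tables with index~$j$. These sets are pairwise disjoint. A point of $P(t)\setminus S$ has been inserted into all tables of its block, so by~\eqref{eq:table} it is within distance $6\rho$ of every~$I_j$. Thus (Layers) holds with $\lambda=6$, and we run \textsc{CompleteCover}. The guesses are combined as in Section~\ref{se:opt}.
\end{proof}

%------------------------------------------------------------------
\subsection{Time complexity}
%------------------------------------------------------------------
Assume that a distance can be computed in constant time. The tree holds $O(k^3)$ points. In Step~\ref{st:scan} of \textsc{Insert} we may stop as soon as $|R|=k+1$, since further points of $R$ would not give a better candidate and would be removed in Step~\ref{st:raise}. The scan then takes $O(k^4)$ time. Each other step takes $O(k^2)$ time per node, so \textsc{Insert} runs in $O(k^4)$ time. Dropped points are recognized by reference counting. Since a point enters each layer at most once, an arrival costs $O(k^4z)$ amortized time per guess. An insertion into the sketch of Lemma~\ref{le:six} takes $O(k)$ amortized time, and an insertion into a block takes $O(kz)$ time. Finally, \textsc{FindCover} takes time polynomial in~$k$, and \textsc{CompleteCover} takes $O(kz|S|^2)$ time. We obtain the following bounds.

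\begin{theorem}
The amortized time per arrival is $O((k^4z/\eps)\log\sigma)$ for the algorithm of Theorem~\ref{th:main}, and $O((kz/\eps)\log\sigma)$ for the algorithms of Theorem~\ref{th:small}. Departures require no work. Queries take time polynomial in $k$, $z$, $1/\eps$ and $\log\sigma$.
\end{theorem}

%------------------------------------------------------------------
\section{Lower bounds}
%------------------------------------------------------------------
Both bounds in this section are for sliding windows, so they also hold in the expiration model.

\paragraph*{A lower bound on the approximation ratio}
The standard model for general metric spaces is the \emph{distance-oracle model}~\cite{CSS,GHM}. An algorithm may ask for the distance between two points only while it stores both. It cannot recover a point that it has dropped, and the centers it reports must be stored points from the current window. It may keep any amount of other information. Our algorithms work in this model. We use the following result.

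\begin{theorem}[{Giliberti, Hajiaghayi and Monemizadeh~\cite[Theorem~1.2]{GHM}}]\label{th:ghm}
Let $N\geq k\geq2$, and let the window consist of the $N$ most recent points. Suppose that a randomized algorithm in the distance-oracle model returns, with probability at least $2/3$, at most $k$ centers that cover the window within $4$ times the optimal radius for $k$ centers chosen from the window. Then it must store $\Omega(\sqrt{kN})$ points.
\end{theorem}

A simple padding argument extends this to any number of outliers.

\begin{corollary}\label{co:ratio}
Let $N\geq k\geq2$ and $z\geq0$. Suppose that a randomized sliding-window algorithm in the distance-oracle model gives a $4$-approximation for the $k$-center problem with $z$ outliers, with probability at least $2/3$. Then it must store $\Omega(\sqrt{kN})$ points on some stream with $|P(t)|\leq(z+1)N+z$ for all~$t$.
\end{corollary}
\begin{proof}
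We use the given algorithm, with window length $N$, to solve the problem of Theorem~\ref{th:ghm}. Add a location $\omega$ at distance $5\dmax$ from all input points. At time $i$ we feed the algorithm $z+1$ copies of the $i$-th input point. At times $1,N+1,2N+1,\ldots$ we also feed it $z$ copies of~$\omega$, so that exactly $z$ of these are alive at any time $t\geq1$. Let $\rho^*\leq\dmax$ be the optimal radius for the original window. Declaring the copies of $\omega$ to be outliers shows that $\optkz(P(t))\leq\rho^*$. So, with probability at least $2/3$, the algorithm reports a valid solution of radius at most $4\rho^*$. This solution covers every point of the original window, since each has $z+1$ copies. A ball centered at $\omega$ contains none of these points and can be omitted.
\end{proof}

\paragraph*{A lower bound on the storage for constant-factor approximations}
The next bound places no restriction on what the algorithm stores. The construction combines groups of $z+1$ points with geometrically decreasing scales, as in~\cite{BMZ} (see also~\cite{FKZ}). The analysis is the standard argument for augmented indexing~\cite{MNSW}.

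\begin{theorem}\label{th:bits}
Let $c\geq1$, $k\geq1$ and $z\geq0$. Let $b:=\lfloor2c\rfloor+1$ and $\sigma\geq(3kb)^2$. Consider a randomized sliding-window algorithm for streams in $\mathbb{R}^1$ of spread at most $\sigma$ that, at any fixed query time, reports a $c$-approximation for the $k$-center problem with $z$ outliers with probability at least $2/3$. Then the algorithm must use $\Omega(kz\log\sigma/\log b)$ bits.
\end{theorem}
\begin{proof}
Let $K:=\lceil k/2\rceil$ and $s:=\lfloor\log_b(\sigma/(3k))\rfloor$. The assumption on $\sigma$ gives $s\geq\frac12\log_b\sigma$. We use the locations
\[
x_i:=2i\,b^s\quad(0\leq i\leq K),\qquad\qquad y_{i,j}:=x_i+b^j\quad(1\leq i\leq K,\ 1\leq j\leq s).
\]
They are integers between $0$ and $3k\,b^s$, so their spread is at most~$\sigma$. Let $n:=Ks(z+1)$, and scale time so that the window length is~$n$. We assign each of the times $1,\ldots,n$ to a location $y_{i,j}$, in such a way that each location gets $z+1$ times and locations with larger $j$ get earlier times. A string $\xi\in\{0,1\}^n$ defines a stream: at time $m$ a point arrives at the assigned location if $\xi_m=1$, and nothing arrives if $\xi_m=0$. Let $M$ be the memory of the algorithm after time~$n$.

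We show how to guess $\xi_m$ from $M$ and $\xi_{m+1},\ldots,\xi_n$. Let $y_{i^*,j^*}$ be the location assigned to time~$m$. Call the following locations \emph{heavy}: $x_1,\ldots,x_K$, all $y_{i,j^*}$ with $i\neq i^*$, and also $x_0$ if $k$ is even. There are exactly $k$ heavy locations. Between times $n$ and $n+\frac12$ we insert $z+1$ points at each of them. We also insert $z-g$ points at $y_{i^*,j^*}$, where $g\leq z$ is the number of points that arrived there at times $m+1,\ldots,n$. Note that $g$ is determined by $\xi_{m+1},\ldots,\xi_n$. We then query at time $t:=n+m-\frac12$. The alive points are those that arrived at time $m$ or later, so exactly $z+\xi_m$ of them lie at $y_{i^*,j^*}$.
\begin{itemize}
\item If $\xi_m=1$, then there are $k+1$ locations with at least $z+1$ alive points each, at pairwise distances at least $b^{j^*}$. All of them must be covered, so $\optkz(P(t))\geq b^{j^*}/2$.
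\item If $\xi_m=0$, we declare the $z$ points at $y_{i^*,j^*}$ to be outliers. Every other alive point lies at a heavy location or at some $y_{i,j}$ with $j<j^*$. Using the heavy locations as centers gives $\optkz(P(t))\leq b^{j^*-1}$.
\end{itemize}
Since $c\cdot b^{j^*-1}<b^{j^*}/2$, the reported radius reveals $\xi_m$ with probability at least $2/3$.

Now choose $\xi$ uniformly at random, and let $h<0.92$ be the binary entropy of $1/3$. By the chain rule and Fano's inequality,
\[
H(\xi\mid M)=\sum_{m=1}^n H(\xi_m\mid M,\xi_{m+1},\ldots,\xi_n)\leq hn .
\]
Hence $H(M)\geq H(\xi)-H(\xi\mid M)\geq(1-h)n$, which proves the theorem.
\end{proof}

%------------------------------------------------------------------
\section{Concluding remarks}
%------------------------------------------------------------------
We have shown that the $k$-center problem with outliers admits a $(4+\eps)$-approximation in every metric space and for arbitrary expiration times, with storage that does not depend on the number of points. In the distance-oracle model this ratio cannot be improved to~$4$, even for sliding windows. Up to the word size, the linear dependence of the storage on $z$ and $\log\sigma$ cannot be improved either, not even with randomization.

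The dependence on $k$ remains open. Our sketch for ratio $4+\eps$ is cubic in $k$, whereas the lower bound is linear; for sliding windows without outliers, a quadratic bound is known~\cite{GHM}. Can ratio $4+\eps$ be achieved with storage linear in~$k$? In the expiration model we do not know how to achieve any constant ratio with such storage. A superlinear lower bound for all constant ratios would separate the expiration model from the sliding-window model.

\end{document}
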